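\documentclass{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\title{The Memory Needed for Routing on Plane Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how much information a message must carry to be routed locally through a plane graph with $n$ vertices. Face routing takes $O(n)$ steps and stores a constant number of points, counted as $\Theta(\log n)$ bits, whereas a single bit is enough on convex subdivisions. We show that no such saving is possible in general. If a deterministic local algorithm with $b\ge1$ bits always arrives within $\tau n$ steps, then $b\tau=\Omega(\log n)$. Hence face routing uses asymptotically optimal memory among algorithms that take a linear number of steps. With no limit on the number of steps, $(1-o(1))\log\log n$ bits are still needed, and constant memory fails even on unit disk graphs with vertices on the integer grid. All bounds hold for maximum degree three, when each vertex knows the destination, the neighbour that sent the message, and all coordinates within a constant number of hops.
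\end{abstract}

\section{Introduction}
In a geometric network the vertices are points in the plane and the edges are line segments. A routing algorithm has to move a message through such a network from a source $s$ to a destination $t$. It is \emph{local} if each vertex chooses the next one using only its own surroundings, the position of $t$, and a memory that travels with the message. This memory is the only record of what has been tried so far, and its size is one of the basic costs of the algorithm.

On plane graphs the standard solution is \emph{face routing}~\cite{KSU,BMSU}, which walks around a face and remembers the best place at which to leave it. It arrives in $O(n)$ steps and stores a constant number of points. A stored point is customarily counted as $\Theta(\log n)$ bits. The method also works on unit disk graphs~\cite{BMSU}. Bose, Korman, van Renssen and Verdonschot~\cite{BKRV} obtained the same bounds on visibility graphs, which need not be plane.

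On restricted plane graphs much less is needed. Triangulations can be routed without memory, but convex subdivisions cannot~\cite{BBC}. Bose, Durocher, Mondal, Peabody, Skala and Wahid~\cite{BDM} then reduced the memory for convex subdivisions from $\Theta(\log n)$ bits to one bit, and to none if the predecessor of the current vertex is known. This leaves open whether a constant number of bits, or $o(\log n)$ bits, suffices on \emph{all} plane graphs. In this paper we rule out constant memory altogether, and we rule out $o(\log n)$ bits for algorithms that take $O(n)$ steps.

We use one observation from the way in which steps are counted in~\cite{BKRV}. A deterministic rule that meets the same situation twice cycles forever, so a rule that delivers the message can return to any one place only a few times. The lower bounds in that paper, following~\cite{BFRV}, then alter a graph in a way that the algorithm cannot notice. Our bounds on the memory resemble them in this respect. Against an algorithm with few states we build a small graph in which the message must pass through one corridor many times. This is either impossible without cycling, or we can lengthen the corridor, unnoticed, until the route is too long.

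\subsection{Results and previous work}
To the best of our knowledge, no lower bound growing with $n$ was known for undirected plane graphs when the predecessor is available. (Without the predecessor, an algorithm with $q$ states uses at most $q$ edges at any vertex, so a vertex of high degree defeats it.) Known impossibility results concern memoryless routing~\cite{BBC,vRS}, three-dimensional networks~\cite{DKN}, or directed graphs~\cite{FKU}. The $\Omega(\log n)$ bound of Fraigniaud \emph{et al.}~\cite{FIP} for exploring planar graphs needs all vertices to look alike, which is not the case when they have coordinates.

We prove the following for $k$-local algorithms with $b\ge1$ bits of memory. If the message always arrives within $\tau n$ steps, then $b\tau=\Omega(\log(n/k))$ (Theorem~\ref{thm:main}). For $\tau=O(1)$ this matches face routing, even if $k$ is as large as $n^{0.99}$. For constant $k$ and any number of steps, $b\ge\log\log n-\log\log\log n-O(1)$ (Corollary~\ref{cor:loglog}). An algorithm that also reports unreachable destinations needs $\log(n/k)-O(1)$ bits, however slow it is (Theorem~\ref{thm:halt}). These three bounds use very large coordinates. For coordinates of size at most $n$ we show that constant memory is insufficient, even on unit disk graphs (Theorem~\ref{thm:udg}). We do not close the gap between $\log\log n$ and $\log n$ for slow algorithms.

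The closest earlier work concerns automata in mazes, which have a compass but no coordinates. Budach~\cite{Bud} proved that no finite automaton searches all mazes, while one counter suffices~\cite{BK}. Kilibarda~\cite{Kil} showed that, in labyrinths without leaves, every automaton can be reduced to one that follows the left-hand rule, follows the right-hand rule, or does not move. Our construction also avoids leaves and reduces to the two hand rules, and it nests gadgets in the manner of Rollik's traps~\cite{Rol}. What is new is the accounting. Each level of nesting costs only a polynomial factor in size and forces two more passes through a common corridor, so a fast algorithm is defeated by a graph of polynomial size. We remove the coordinates by a Ramsey argument of the kind used in~\cite{Yao,NS}. Turning a time bound into a bound on the number of crossings goes back to Hennie~\cite{Hen}.

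\section{Preliminaries}
Graphs are drawn with straight edges and are connected unless we say otherwise. Let $N_k(u)$ be the subgraph induced by the vertices at most $k$ edges from $u$, together with their coordinates. In a \emph{$k$-local algorithm with $q$ states}, the next vertex and the next state are an arbitrary function of $n$, $t$, the current state, the current vertex $u$, the previous vertex (if any), and $N_k(u)$. Such an algorithm uses $b=\log_2q$ bits, and we assume $q\ge2$. As in~\cite{BKRV}, the source is not known unless it is stored. In that paper a unit of memory is a point or a $\log n$-bit integer. If each unit is charged $\log n$ bits, then an algorithm with fewer than $\log n$ bits stores no point, so our definition covers it.

A \emph{rectilinear graph} is a plane graph of maximum degree three with horizontal and vertical edges, in which any two vertices incident to edges of both kinds are more than $2k$ edges apart. A \emph{compass automaton} is a $k$-local algorithm on rectilinear graphs that ignores $t$ and all coordinates. It sees $N_k(u)$ only as a graph whose edges point north, east, south or west.

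The \emph{rotation} of a walk is its total change of direction, measured in full turns, with left turns positive. We walk along the boundary of a face with the face on our left, and turning around at a vertex of degree one counts as $-1/2$. We use two known results.

\begin{lemma}[\cite{Tam}]\label{lem:draw}
Let the edges of a connected graph be given compass directions, distinct at each vertex, whose cyclic orders form a planar embedding. If one face has rotation $-1$ and all others have rotation $1$, then the graph has a plane drawing with these directions in which the first face is unbounded.
\end{lemma}

\begin{lemma}[Product Ramsey theorem~\cite{GRS}]\label{lem:ramsey}
For all $r,c,m$ there is a number $\rho$ with the following property. If the pairs $(X',Y')$ of $r$-subsets of a $\rho$-element set are coloured with $c$ colours, then there are $m$-subsets $X,Y$ such that all pairs with $X'\subseteq X$ and $Y'\subseteq Y$ have the same colour.
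\end{lemma}

\section{Trapping a Compass Automaton}
Before treating algorithms that see coordinates, we deal with a fixed compass automaton with $q$ states. Intuitively, there are two possibilities for each state. Either the message keeps following one face, in which case it can be enclosed, or it can be made to turn back. Turning it back forces it through some part of the graph three times. We then repeat the argument inside that part.

\subsection{Building Blocks}
A \emph{corridor} is a horizontal path with two marked edges, its \emph{gates}. There are $4q$ edges between the gates and $2k+1$ edges beyond each. The west gate is the \emph{inner} one and the east gate is the \emph{outer} one. A \emph{junction} is a vertical path with three corridors, its \emph{legs}, running east from its top, middle and bottom. The legs are numbered $1,2,3$ in this order, modulo $3$ (see Figure~\ref{fig}a). Going from leg $a$ to leg $a+1$ is a \emph{left turn}, and going to leg $a-1$ is a \emph{right turn}. For $a,a'\in\{1,2,3\}$, the rotation from leg $a$ to leg $a'$ is $1/2$ if $a<a'$ and $-1/2$ if $a>a'$.

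Two legs are joined by a \emph{hairpin}, a path that runs east, then north or south, then west. Its rotation is $1/2$ or $-1/2$, and changes sign when it is walked in reverse. All straight pieces of junctions and hairpins, other than legs, have $2k+1$ edges.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.8,thick]
\draw (0,0)--(0,2);
\foreach \y/\n in {2/1,1/2,0/3}{
  \draw (0,\y)--(3.2,\y);
  \draw (0.7,\y-0.15)--(0.7,\y+0.15);
  \draw (2.5,\y-0.15)--(2.5,\y+0.15);
  \node[above] at (1.6,\y) {$\n$};}
\draw[dashed] (3.2,0)--(3.9,0)--(3.9,1)--(3.2,1);
\node at (1.9,-0.9) {(a)};
\draw[->] (6,1)--(7.4,1);
\draw[->] (11.5,1)--(13,1);
\draw[->] (7.5,1) to[out=70,in=110] node[above]{$U$} (11.45,1.12);
\draw[->] (11.5,1) to[out=-110,in=-70] node[above]{$V$} (7.55,0.88);
\fill (7.5,1) circle (2.5pt); \fill (11.5,1) circle (2.5pt);
\node at (8.1,1) {$J_1$}; \node at (10.9,1) {$J_2$};
\node at (9.5,-0.9) {(b)};
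\end{tikzpicture}
\caption{(a) A junction with its gates. The dashed hairpin is the one used in a cap. (b) A schematic view of the wire $R(U,V)$.}\label{fig}
\end{figure}

A \emph{scheme} is a connected embedded graph made of junctions and hairpins, with directions but no lengths, in which every bounded face has rotation $1$. Legs and hairpins may have free ends, which must lie on the unbounded face. A scheme with $v$ junctions and $r$ free ends has $2+(v-r)/2$ faces by Euler's formula. The rotations of its faces add up to $(v-r)/2$, since the three left turns at a junction add up to $1/2$ and the two sides of a hairpin cancel. Hence the unbounded face has rotation $-1$, and Lemma~\ref{lem:draw} draws every scheme as a rectilinear graph.

A \emph{wire} $W$ is a scheme with two free ends: an \emph{entrance} at a hairpin and an \emph{exit} at a leg. Since the unbounded face has rotation $-1$, the left and right sides of $W$, walked from entrance to exit, have the same rotation. This integer is the \emph{winding} $w(W)$. We write $UV$ for the wire obtained by attaching the entrance of $V$ to the exit of $U$, and we allow the empty wire. Windings add up. The \emph{spine} of a wire consists of the legs that separate its entrance from its exit.

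A \emph{cap} is a hairpin of rotation $1/2$ leading to leg $1$ of a junction whose legs $2$ and $3$ are joined as in Figure~\ref{fig}a. It lets us close a leg without creating a vertex of degree one. For $\varepsilon=\pm1/2$ and $a\ne a'$, the \emph{letter} $(\varepsilon,a,a')$ is the wire in which a hairpin of rotation $\varepsilon$ leads to leg $a$ of a junction, leg $a'$ is the exit, and the third leg is capped. Letters have winding $-1$, $0$ or $1$, and all three values occur. A \emph{word} is a product of letters.

Finally, let $E$ be a wire, and extend every leg of a scheme by a copy of $E$. Each face gains $w(E)$ as often as it gains $-w(E)$, so the result is again a scheme. We call a leg together with its copy of $E$ a \emph{long leg}. Its inner gate is that of the original leg, and its outer gate is that of the exit leg of $E$.

\subsection{Repelling the Message}\label{sec:repel}
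In this subsection we fix a wire $E$, and all legs are long legs. The \emph{size} of a wire is its number of junctions, not counting those inside long legs. None of the bounds depends on $E$.

A \emph{traversal} of a leg or corridor is a part of the route that enters through one gate, leaves through the other, and crosses neither in between. It is \emph{outward} if it ends at the outer gate. In that case the message \emph{departs} from the leg, in the state it has on crossing that gate. Near a gate the graph is a straight path, so this state is all that the message knows of its past.

Suppose that the message departs from a leg $\ell$ in state $x$, and that a hairpin of rotation $\varepsilon$ leads from $\ell$ to leg $a$ of a junction. Follow the message until it crosses the inner gate of $\ell$ or departs from another leg of that junction. If it first departs from leg $a+1$, we call $(x,\varepsilon,a)$ a \emph{left move}. If it first departs from leg $a-1$, we call it a \emph{right move}. This depends only on $x$, $\varepsilon$ and $a$. (If $\ell$ belongs to the same junction, we use a separate copy of $\ell$ in the definition. The views are the same, so the true route is the image of the route so defined.)

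A state is \emph{face-bound} if, after a departure in this state, the route consists of left moves forever, whichever hairpins and legs it meets, or likewise of right moves forever. From then on the message departs only from legs on the boundary of a single face.

Now attach a wire $W$ to $\ell$. We say that $x$ \emph{passes} $W$ if the message departs from the exit leg of $W$ and, before doing so, neither crosses the inner gate of $\ell$ nor traverses a spine leg \emph{backwards}, that is, towards the entrance. We then write $xW$ for the state at that departure. Otherwise $W$ \emph{repels} $x$. This includes the case in which the exit is never reached. Every state passes the empty wire. Since the exit leg of $U$ is on the spine of $UV$, a state $x$ passes $UV$ if and only if $x$ passes $U$ and $xU$ passes $V$. In that case $x(UV)=(xU)V$.

Call a nonempty set $C$ of states \emph{closed} if every state of $C$ passes every letter, the resulting state is in $C$, and any state of $C$ is led to any other by some word. A shortest such word has fewer than $q$ letters. We first show that within a closed set we can also control the winding, up to a residue.

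\begin{lemma}\label{lem:steer}
For every closed set $C$ there are an integer $1\le d\le q$ and a map $c\colon C\to\mathbb Z_d$ such that $c(yU)=c(y)+w(U)$ for all $y\in C$ and all words $U$. Moreover, if $w\equiv c(y')-c(y)\pmod d$, then some word of winding $w$ with $O(q^3+|w|)$ letters leads from $y$ to $y'$.
\end{lemma}
\begin{proof}
By repeating a letter of winding $1$, we find a state $u\in C$ and a word $P$ with $uP=u$ that has $p$ letters and winding $p$, where $1\le p\le q$. Similarly, we find $u'P'=u'$, where $P'$ has $p'$ letters and winding $-p'$, and $1\le p'\le q$.

The windings of the words that lead a state $y$ to itself are closed under addition. They include positive and negative numbers, so they form a group $d\mathbb Z$. This group is the same for all $y\in C$, since a closed walk at one state can be inserted in a round trip from any other. In particular, $d$ divides $p$. Fix $y_0\in C$ and let $c(y)$ be the winding, modulo $d$, of any word from $y_0$ to $y$. This is well defined and has the first property.

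For the second, take a word with fewer than $3q$ letters that leads from $y$ via $u$ and $u'$ to $y'$. Its winding is congruent to $w$ modulo $d$. Thus some word from $y$ to itself, placed in front, makes the winding congruent to $w$ modulo $pp'$. A shortest such word repeats no pair of a state and a residue, so it has fewer than $qpp'\le q^3$ letters. The remaining error is a multiple of $pp'$ of size $O(q^3+|w|)$. We remove it by inserting copies of $P^{p'}$ at $u$ or of $(P')^{p}$ at $u'$.
\end{proof}

To turn the message back, we would like to lead it around a ring and out the way it came. The difficulty is that planarity prescribes the winding of the ring, and the automaton may be counting this winding modulo $d$. We overcome this by making the route cross itself once, which shifts the count by one.

\begin{lemma}\label{lem:ring}
If a closed set $C$ contains no face-bound state, then some state of $C$ is repelled by a wire of size $q^{O(1)}$.
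\end{lemma}
\begin{proof}
States of $C$ pass all letters, so every triple $(y,\varepsilon,a)$ with $y\in C$ is a left or a right move. Both kinds occur, as otherwise the states of $C$ would be face-bound. Among the three values of $a$, two have moves of the same kind. We assume that these are left moves. The other case is symmetric, with left and right exchanged and the ring below running counterclockwise. Any two legs are cyclically consecutive, so there are left moves $(y_1,\varepsilon_1,a)$ and $(y_3,\varepsilon_3,a-1)$, as well as a right move $(y_2,\varepsilon_2,a')$. Define the letters
\[
L_1=(\varepsilon_1,a,a+1),\quad K_1=(\varepsilon_3,a-1,a+1),\quad
L_2=(\varepsilon_2,a',a'+1),\quad K_2=(\varepsilon_2,a',a'-1).
\]
Here $L_1,L_2$ are left turns and $K_1,K_2$ are right turns.

For wires $U$ and $V$ we build $R(U,V)$ as follows (see Figure~\ref{fig}b). The entrance is a hairpin of rotation $\varepsilon_1$ to leg $a$ of a junction $J_1$. From leg $a+1$ of $J_1$, the wire $U$ and a hairpin of rotation $\varepsilon_2$ lead to leg $a'$ of a junction $J_2$. From leg $a'-1$ of $J_2$, the wire $V$ and a hairpin of rotation $\varepsilon_3$ lead back to leg $a-1$ of $J_1$. The exit is leg $a'+1$ of $J_2$. The ring turns right at both junctions, and the entrance and exit are on its left. We take the face on its right to be bounded. Thus $R(U,V)$ is a wire provided that
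\begin{equation}\label{eq:ring}
w(U)+w(K_2)+w(V)+w(K_1)=-1 .
\end{equation}
Its spine consists of leg $a$ of $J_1$ and the exit leg. Reading along its left side, we see that its winding is $w(L_1)+w(U)+w(L_2)$.

Let $e=y_1L_1$. Choose a word $U_0$ with $eU_0=y_2$ and a word $V_0$ such that $U_0,V_0$ satisfy~\eqref{eq:ring}, both with $O(q)$ letters. We proceed in three stages.

\begin{description}
\item[A first ring.] Send the message into $R(U_0,V_0)$ in state $y_1$. It turns left at $J_1$ and then circles the ring, in states of $C$, for as long as it makes right moves at $J_2$ and $J_1$. If it circles forever, then $y_1$ is repelled. If it makes a left move on returning to $J_1$, then it traverses leg $a$ backwards, and again $y_1$ is repelled. In both cases we are done.

So assume that it leaves by a left move at $J_2$. Let $z_0,\dots,z_m$ be its states at the end of $U_0$ in the successive rounds. Then $z_0,\dots,z_{m-1}$ make right moves at $J_2$ and $z_m$ makes a left move. We have $m\ge1$ because $z_0=y_2$, and $m<q$ because a repeated state would make the message cycle. Let $y'=z_0K_2V_0$. This state makes a right move at $J_1$, and $y'K_1U_0=z_1$. With $Z=K_2V_0K_1U_0$, we have $z_iZ=z_{i+1}$ for $i<m$, and $w(Z)=-1$.

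\item[A ring that is circled exactly once.] Let $U=U_0Z^{m-1}$. Then $eU=z_{m-1}$ and $y'K_1U=z_m$. To satisfy~\eqref{eq:ring} with this $U$, we need $w(V)=w(V_0)+m-1$. On the other hand,
\[
c(y')-c(z_{m-1}K_2)=\bigl(c(z_0K_2)+w(V_0)\bigr)-\bigl(c(z_0K_2)-(m-1)\bigr)=w(V_0)+m-1 .
\]
Hence Lemma~\ref{lem:steer} gives a word $V$ of the required winding with $z_{m-1}K_2V=y'$. Let $R=R(U,V)$, which has size $O(q^3)$.

Entering $R$ in state $y_1$, the message turns left at $J_1$, right at $J_2$, right at $J_1$, and left at $J_2$. It does not traverse leg $a$ backwards during the first of these moves, since $y_1$ passes $L_1$, and it does not cross the outer gate of that leg afterwards. So $y_1$ passes $R$, and $y_1R$ is the state reached from $y_1$ by the word $L_1UK_2VK_1UL_2$. By~\eqref{eq:ring}, this word has winding $w(R)-1$. Therefore
\begin{equation}\label{eq:shift}
c(y_1R)=c(y_1)+w(R)-1 .
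\end{equation}

\item[A ring that repels.] Start in state $y_2K_2$. Each time we lead the message to $y_1$ by a word and then through $R$, the value of $c$ minus the winding so far drops by one, by~\eqref{eq:shift}. After fewer than $d$ repetitions this difference has any residue we like, and Lemma~\ref{lem:steer} can finish the wire. We thus obtain a wire $V_1$ of size $q^{O(1)}$ with $y_2K_2V_1=y_3$ such that $U_0,V_1$ satisfy~\eqref{eq:ring}.

Entering $R(U_0,V_1)$ in state $y_1$, the message turns left at $J_1$ and right at $J_2$, and then makes the left move $(y_3,\varepsilon_3,a-1)$ at $J_1$. This is a backward traversal of leg $a$, so $y_1$ is repelled.\qedhere
\end{description}
\end{proof}

Next, we combine the wires for the individual states into one.

\begin{lemma}\label{lem:guard}
There is a wire $W$ of size $q^{O(1)}$ such that, for every state $x$, either $W$ repels $x$, or $W=UV$ for wires $U,V$ such that $x$ passes $U$ and $xU$ is face-bound.
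\end{lemma}
\begin{proof}
We first find, for each state $y$, a wire $W_y$ of size $q^{O(1)}$ that repels $y$ or leads it to a face-bound state. Consider the states reachable from $y$ by words that $y$ passes. Each is reached with fewer than $q$ letters. If one of them is face-bound or is repelled by a letter, we are done. Otherwise, a terminal strongly connected component of these states is a closed set without face-bound states, and we apply Lemma~\ref{lem:ring}.

Now start with $W$ empty and consider the states $x$ in turn. If $x$ passes the current wire and arrives in state $y$, append $W_y$. Appending never destroys the property for a state that has already been treated, and we append at most $q$ wires.
\end{proof}

\subsection{Global Construction}
We now apply Lemma~\ref{lem:guard} repeatedly. A \emph{level-$0$ leg} is a corridor. Given level-$j$ legs, let $W_j$ be the wire that the lemma provides for these long legs. A \emph{level-$(j+1)$ leg} is a level-$j$ leg followed by $W_j$, where all legs of $W_j$ have level $j$. Thus a scheme with legs of level $j$ is also a larger scheme with legs of level $i$, for each $i<j$. We say that the message is \emph{captured} in a leg if, for some $i$, it departs from a level-$i$ leg contained in it in a state that is face-bound for level-$i$ legs.

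\begin{lemma}\label{lem:levels}
During any outward traversal of a level-$j$ leg, the message is captured in that leg, or it traverses at least $2j+1$ times some corridor that separates the two ends of the leg.
\end{lemma}
\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. An outward traversal of a level-$(j+1)$ leg begins with a departure from the initial level-$j$ leg $\ell$, in some state $x$. It never crosses the inner gate of $\ell$ again, and it ends with a departure from the exit leg of $W_j$. Suppose that the message is not captured. Then $W_j$ repels $x$ by Lemma~\ref{lem:guard}, and this can only be because some spine leg $\ell'$ is traversed backwards.

Since $\ell'$ separates the entrance of $W_j$ from its exit, it is traversed forwards, backwards, and forwards again. At least one of these three traversals is outward. By induction, it contains $2j+1$ traversals of a corridor that separates the ends of $\ell'$. Each of the other two traverses this corridor at least once, giving $2j+3$ in total. The corridor also separates the ends of the level-$(j+1)$ leg.
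\end{proof}

\begin{theorem}\label{thm:compass}
For every compass automaton with $q$ states and every integer $h\ge1$, there is a rectilinear graph $H$ with at most $k\,q^{O(h)}$ vertices, a source $s$, and a corridor with a free end on the unbounded face, with the following property. Call the outer gate of that corridor the \emph{last gate}. A message starting at $s$ either never crosses the last gate, or it traverses some corridor at least $2h+1$ times before doing so.
\end{theorem}
\begin{proof}
Take the letter $(1/2,1,3)$, which has winding $1$ and has its cap on the left. Follow it by a hairpin of rotation $-1/2$ to leg $1$ of a new junction, and join leg $2$ of this junction to the entrance of the letter. The face on the left of this ring has rotation $1$, and we take it to be bounded. We obtain a scheme in which the cap is inside the ring and leg $3$ of the new junction is free and outside.

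Let $H$ be this scheme with legs of level $h$, and place $s$ on the vertical path of the junction of the cap. Each level multiplies the number of corridors by $q^{O(1)}$, which gives the size bound.

Before crossing the last gate, the message must traverse leg $1$ of the cap outward. Suppose that it is captured during this traversal, at level $i$, and view $H$ as a scheme with level-$i$ legs. The capture takes place inside the ring, so from then on the message departs only from legs on one bounded face. Crossing the last gate would be a departure from the free leg, which lies only on the unbounded face. Hence it never happens. If the message is not captured, Lemma~\ref{lem:levels} gives the $2h+1$ traversals.
\end{proof}

\section{Routing with Coordinates}
We now turn to arbitrary local algorithms. We first show that the coordinates can be chosen so that they reveal nothing except directions. Throughout, $t$ is the origin.

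\begin{lemma}\label{lem:order}
For all $k,q,m$ there is a number $\rho$ with the following property. For every $k$-local algorithm $A$ with $q$ states, every $n$, and every set $Q$ of $\rho$ positive numbers, there is a compass automaton $B$ with $q$ states such that every rectilinear graph with at most $m$ vertices can be redrawn, with the same directions and with coordinates in $Q$, so that $A$ makes the same decisions on it as $B$.
\end{lemma}
\begin{proof}
In a rectilinear graph, $N_k(u)$ consists of at most three straight paths from one vertex. It has at most $r=3k+1$ vertices, and the directions of its edges determine how these vertices are ordered in each coordinate, including ties. So there are finitely many possible \emph{views}, where a view includes the directions and the current and previous vertex.

Given $r$-subsets $X',Y'$ of $Q$, draw each view using the smallest elements of $X'$ and $Y'$ as coordinates. Colour $(X',Y')$ by the table of the decisions of $A$ for all views and states. The number of colours depends only on $k$ and $q$. By Lemma~\ref{lem:ramsey}, there are sets $X,Y$ of size $m+r$ on which the colour is constant. Let $B$ be the automaton given by this table.

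To redraw a graph, replace its $i$-th smallest $x$-coordinate by the $i$-th smallest element of $X$, and do the same with $Y$. This preserves directions and planarity. The coordinates of each view can be extended to $r$-subsets using the $r$ largest elements of $X$ and $Y$, so $A$ follows the table.
\end{proof}

\subsection{Plane Graphs}
In order to turn many traversals into many steps, we lengthen the corridor in which they occur.

\begin{lemma}\label{lem:pump}
Suppose that a compass automaton traverses a corridor at least $T$ times. There is an integer $1\le\Lambda\le(2q)^T$ such that inserting any multiple of $\Lambda$ edges between the gates does not change the route or the states outside the corridor until the $T$-th traversal is complete.
\end{lemma}
\begin{proof}
Between the gates, the message moves as it would on an infinite straight path. There, its state and the direction of its last step determine its next step. Hence its motion is eventually periodic, and the first period is complete within $2q$ steps.

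If the message leaves by the gate through which it entered, it does the same in a longer corridor. If it traverses the $4q$ edges, then it advances by some $\delta$ edges per period, where $1\le\delta\le2q$. From the far gate on, it would never fall back by more than $2q$ edges, and it would first cross edges that are $\delta$ apart in the same state. So inserting a multiple of $\delta$ edges does not change the outcome. Let $\Lambda$ be the product of the values $\delta$ for the first $T$ traversals.
\end{proof}

\begin{theorem}\label{thm:main}
Let $\tau\ge1$. If a deterministic $k$-local algorithm with $b\ge1$ bits of memory reaches the destination within $\tau n$ steps on every $n$-vertex plane graph of maximum degree three, then $b\tau=\Omega(\log(n/k))$.
\end{theorem}
\begin{proof}
Let $A$ be the algorithm, and let $B$ be the automaton from Lemma~\ref{lem:order} with $m=n$. Apply Theorem~\ref{thm:compass} to $B$ with $h=\lceil\tau\rceil$, and let $N\le k\,q^{O(h)}$ be the number of vertices of $H$.

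In any drawing of $H$ in the positive quadrant, we can join the free end to $t$ by a path with at most $\gamma N$ vertices, for an absolute constant $\gamma$. The path follows the boundary of the unbounded face at a small distance until it can leave for $t$. This remains true if edges of $H$ are subdivided. By subdividing the path, we can also add as many vertices as we like. The message sees none of them before it crosses the last gate.

Let $N'=(\gamma+1)N$, and assume for the sake of contradiction that
\[
N'+(2q)^{2h+1}\le n/2 .
\]
If $B$ never crosses the last gate of $H$, we redraw $H$ by Lemma~\ref{lem:order} and attach $t$ so that there are exactly $n$ vertices. On this graph $A$ never reaches $t$.

Otherwise, $B$ first traverses some corridor $2h+1$ times. The number $\Lambda$ from Lemma~\ref{lem:pump} has a multiple between $n/2$ and $n-N'$. We insert this many edges in the corridor, and then redraw the graph and attach $t$ as before. Now $A$ takes at least $(2h+1)n/2>\tau n$ steps before it crosses the last gate.

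Both cases contradict the assumption on $A$. Hence $n\le k\,q^{O(h)}$, and taking logarithms proves the theorem.
\end{proof}

For algorithms with no bound on the number of steps, we use the observation from~\cite{BKRV} that a successful route never repeats a situation.

\begin{corollary}\label{cor:loglog}
For constant $k$, a deterministic $k$-local algorithm that reaches the destination on every $n$-vertex plane graph of maximum degree three uses at least $\log\log n-\log\log\log n-O(1)$ bits.
\end{corollary}
\begin{proof}
A message that crosses the same edge twice in the same direction and state cycles forever. There are at most $3n$ directed edges, so a successful route has at most $3qn$ steps. Theorem~\ref{thm:main} with $\tau=3q$ gives $b\,2^b=\Omega(\log n)$.
\end{proof}

Face routing also notices when $t$ cannot be reached. If we insist on this, a short argument gives a logarithmic bound for any number of steps.

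\begin{theorem}\label{thm:halt}
Suppose that, on every $n$-vertex plane graph of maximum degree three, connected or not, a deterministic $k$-local algorithm reaches $t$ if this is possible and stops otherwise. Then it uses at least $\log(n/k)-O(1)$ bits.
\end{theorem}
\begin{proof}
We may assume that $n>8k+4$. Apply Lemma~\ref{lem:order} with $m=n$, treating stopping as one more possible decision. Place $s$ on a square with $2k+1$ edges per side, and let all other vertices be isolated. The automaton stops without repeating a directed edge and state, so it stops within $M=2q(8k+4)$ steps.

Now unroll the square into a spiral path that extends $M+k+1$ edges from $s$ in both directions, and join one end to $t$. The views during the first $M$ steps are unchanged, so the automaton stops although $t$ is reachable. This graph has $O(qk)$ vertices and could be padded to any larger size, so $n=O(qk)$.
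\end{proof}

\subsection{Unit Disk Graphs}
The graphs above have edges of very different lengths. We now show that short edges and small coordinates do not allow constant memory either. In a \emph{unit disk graph}, two points are adjacent when their distance is at most $1$.

\begin{theorem}\label{thm:udg}
For all $k$ and $q$, and all sufficiently large $n$, every deterministic $k$-local algorithm with $q$ states fails on some connected $n$-vertex unit disk graph of maximum degree three whose vertices are points of $\{-n,\dots,n\}^2$.
\end{theorem}
\begin{proof}
For a rectilinear graph $H$ whose coordinates are multiples of $8k$, let $H^\circ$ be obtained by placing a vertex at every integer point of every edge. Then $H^\circ$ is the unit disk graph of its vertices.

The given algorithm $A$ on $H^\circ$ induces an algorithm $A'$ on $H$ with the same states: from a vertex $u$ of $H$, run $A$ until it first arrives at a different vertex of $H$. If this never happens, define $A'$ arbitrarily, since the real message is then stuck. The edges of $H$ are longer than $k$, so $A'$ is $2$-local.

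Let $m$ be the size bound of Theorem~\ref{thm:compass} for locality $2$ and $h=q$. Apply Lemma~\ref{lem:order} to $A'$, with $Q$ consisting of the first $\rho$ positive multiples of $8k$. Let $H$ be the graph that Theorem~\ref{thm:compass} gives for the resulting automaton, redrawn with coordinates in $Q$. Among $2q+1$ traversals of a corridor, two begin at the same gate in the same state, and from the first of them on the route is periodic. So in both cases of that theorem, the last gate is never crossed.

Since $H^\circ$ uses only grid lines that are at least $8$ apart, we can join its free end to $t$ by an induced grid path in the unbounded face that is adjacent to no other vertex. The size of the resulting graph is bounded in terms of $k$ and $q$ alone. For large $n$, we bring it to exactly $n$ vertices with a straight path that leaves $t$ away from the rest. The message never reaches $t$.
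\end{proof}

\section{Conclusion}
We showed that local routing on plane graphs is impossible with constant memory, and that the memory of face routing is asymptotically optimal among algorithms that take a linear number of steps. For slower algorithms our bound decreases to about $\log\log n$ bits. Improving it by our method would require each level of the construction to multiply the number of traversals instead of adding two.

This leaves three questions. Can an algorithm with no limit on the number of steps use $o(\log n)$ bits? Does Theorem~\ref{thm:main} remain true when the coordinates are integers of polynomial size? Does constant memory become sufficient if every vertex is told the position of the source for free?

\end{document}
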